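\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{A sharp quantitative Gidas-Ni-Nirenberg-type result for the\\
$p$-Laplacian via continuous symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta_p u=f(u)$ with zero boundary values.
We show that their $L^1$ distance from a translate of their Schwarz rearrangement
is at most linear in the distance of the domain from a ball.

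This gives the exponent $1$ in the stability estimate of Dipierro, Gon\c{c}alves da Silva,
Poggesi and Valdinoci, and the exponent $1/2$ in that of Ciraolo and Li.
Both exponents are optimal for every $N\ge2$ and $p>1$.

The nonlinearity is any nonnegative, locally bounded Borel function. It need not be
bounded away from zero, and no structural condition is required when $p<N$.
The result follows from an estimate valid in every bounded open set.
\end{abstract}

\section{Introduction}

By a theorem of Gidas, Ni and Nirenberg~\cite{GNN}, a positive solution of $-\Delta u=f(u)$
in a ball, vanishing on the boundary, is radial and radially decreasing when $f$ is Lipschitz.
Their proof uses moving planes. Two other methods apply to less regular nonlinearities
and to the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=f(u) & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
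\end{cases}
\end{equation}
with $f\ge0$ and $\Omega\subset\R^N$ a ball.

The first combines the isoperimetric inequality with the Pohozaev identity. It is due to
Lions~\cite{Lions} for $p=N=2$, to Kesavan and Pacella~\cite{KP} for $p=N$, and to
Serra~\cite{Serra} in general. It allows discontinuous $f$, but for $p<N$ it requires that
\begin{equation}\label{struct}
\phi\le f\le \gamma\,\phi\quad\text{for some nonincreasing function }\phi\ge0,
\end{equation}
with $\gamma=\frac{Np}{N-p}$. The second is Brock's continuous Steiner
symmetrization~\cite{Brock1,Brock2}, which covers all continuous $f\ge0$.
Lions' conjecture that his theorem holds in all dimensions was recently settled by Zhan;
see the account in~\cite{FWXZ}.

The stability of the symmetry under perturbations of the ball was studied for $p=2$, by moving
planes, by Rosset~\cite{Rosset} and by Ciraolo, Cozzi, Perugini and Pollastro~\cite{CCPP}.
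For general $p$, the two closest results concern the quantity
\[
\operatorname{as}(u):=\min_{x_0\in\R^N}\int_{\R^N}|u(x)-u^*(x+x_0)|\,dx,
\]
where $u^*$ is the Schwarz rearrangement of $u$.
Dipierro, Gon\c{c}alves da Silva, Poggesi and Valdinoci~\cite[Theorem~1.1]{DGPV} proved that
$\operatorname{as}(u)\le C\eps^{\theta_1}$ in $C^2$ domains, where
\begin{equation}\label{eps}
\eps:=D(\Omega)+\inf_{x_0\in\R^N}\int_{\partial\Omega}
\left|\frac{N|\Omega|}{\HH(\partial\Omega)}-\langle x-x_0,\nu\rangle\right|d\HH,
\end{equation}
$D(\Omega)$ is the isoperimetric deficit and $\nu$ is the outer normal. They assume that $f$ is
locally Lipschitz, is bounded away from zero and, if $p<N$, satisfies~\eqref{struct} with
$\gamma=\frac N{N-p}$. Their constant depends on a lower bound for the mean curvature.
Ciraolo and Li~\cite[Theorem~1.1]{CL} proved that $\operatorname{as}(u)\le C D(\Omega)^{\theta_2}$
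in Lipschitz domains, for Borel $f$ bounded away from zero and, if $p<N$,
satisfying~\eqref{struct} with some $\gamma<\frac{Np}{N-p}$. Their constant depends on
$\|\nabla u\|_{L^\infty(\partial\Omega)}$ and on a trace constant of $\Omega$.
Both proofs combine Serra's argument with the quantitative P\'olya-Szeg\H{o} theory
of~\cite{CEFT}, and the exponents $\theta_1(N,p)$ and $\theta_2(N,p)$ are not specified.
A H\"older-type estimate for the fractional $p$-Laplacian has since been obtained by Banerjee
and Pramanik~\cite{BP}.
\medskip

Here we show that the optimal exponents are $\theta_1=1$ and $\theta_2=1/2$. We also remove the
continuity of $f$, its positive lower bound, and condition~\eqref{struct}.
\medskip

Our setting is the following. Let $N\ge2$, $p\in(1,+\infty)$, and let
$f:[0,+\infty)\to[0,+\infty)$ be a locally bounded Borel function. A \emph{solution} of~\eqref{P}
in a bounded open set $\Omega$ is a weak solution $u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$,
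extended by zero to $\R^N$. We write
\[
M:=\|u\|_{L^\infty(\Omega)}\qquad\text{and}\qquad M_f:=\sup_{[0,M]}f .
\]
If $\Omega$ is Lipschitz and $|B_R|=|\Omega|$, the isoperimetric deficit and the Fraenkel
asymmetry are
\[
D(\Omega):=\frac{\HH(\partial\Omega)}{\HH(\partial B_R)}-1
\qquad\text{and}\qquad
\mathcal A(\Omega):=\min_{x\in\R^N}\frac{|\Omega\Delta B_R(x)|}{|\Omega|}.
\]
If $\Omega$ is of class $C^2$, we let $\mathcal M_0^-:=\max_{\partial\Omega}\max\{-H,0\}$,
where $H$ is the average of the principal curvatures, positive for balls.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, with $|\Omega|=|B_R|$. Let $f\ge0$ be a
locally bounded Borel function, and let $u$ be a solution of~\eqref{P} with
$R^pM_f\le\Lambda M^{p-1}$. Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ha} $\Omega$ is of class $C^2$ and $R\,\mathcal M_0^-\le K$;
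\item\label{hb} $u\in C^1(\overline\Omega)$ and $R\,\|\nabla u\|_{L^\infty(\partial\Omega)}\le KM$.
\end{enumerate}
Then, for a constant $C=C(N,p,\Lambda,K)$,
\begin{equation}\label{main1}
\operatorname{as}(u)\le CM|\Omega|\,\big(\mathcal A(\Omega)+D(\Omega)\big),
\end{equation}
and
\begin{equation}\label{main2}
\operatorname{as}(u)\le CM(1+|\Omega|)\,\eps,
\qquad\qquad
\operatorname{as}(u)\le CM|\Omega|\sqrt{D(\Omega)} .
\end{equation}
For every $N$ and $p$, none of these estimates holds with a higher power of the deficit, even
when $f\equiv1$ and $\Omega$ is an ellipsoid.
\end{theorem}

\begin{remark}
Case~\ref{ha} contains the setting of~\cite{DGPV} and case~\ref{hb} contains that of~\cite{CL}.
In each case the constant depends on fewer parameters. Nonlinearities such as $f(t)=t^q$ with
$q>0$, which are excluded in both papers, are allowed. On the other hand, our proof has a
compactness step, so it gives no numerical value for $C$.
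\end{remark}

Theorem~\ref{main} rests on two further results. The first needs no regularity of the domain.
For an open set $E$ let $d_E(x):=\operatorname{dist}(x,\R^N\setminus E)$, and for a ball $B$ define
\begin{equation}\label{delta}
\delta(\Omega,B):=|\Omega\setminus B|+\big|\{2d_\Omega<d_B\}\big| .
\end{equation}
The set $\{2d_\Omega<d_B\}$ is a thickening of $B\setminus\Omega$. In particular,
$\delta(\Omega,B)=|\Omega|-|B|$ when $B\subset\Omega$.

\begin{theorem}\label{general}
Let $\Omega\subset\R^N$ be a bounded open set, $f\ge0$ a locally bounded Borel function and $u$ a
solution of~\eqref{P}. Let $B=B_R(x_B)$ be any ball such that $R^pM_f\le\Lambda M^{p-1}$. Then
\[
\int_{\R^N}|u(x)-u^*(x-x_B)|\,dx\le C(N,p,\Lambda)\,M\,\delta(\Omega,B).
\]
\end{theorem}

The second replaces the method of moving planes when $f$ is only measurable.
A \emph{chord} of a bounded open set $E$ is an ordered pair $(a,b)$ of distinct points of
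$\partial E$ such that the open segment between them lies in $E$. Its \emph{direction} and its
\emph{offset} are
\[
e:=\frac{b-a}{|b-a|}\qquad\text{and}\qquad
m(a,b):=\Big\langle\frac{a+b}2,e\Big\rangle=\frac{|b|^2-|a|^2}{2|b-a|}.
\]
Let $\lambda(E)\ge0$ be the supremum of the offsets of the chords of $E$. It vanishes for balls
centered at the origin.

\begin{theorem}\label{chords}
Let $G$ be a bounded $C^1$ domain, and let $v\in C^1(\overline G)$ be positive in $G$ and zero on
$\partial G$, extended by zero. Assume that $-\Delta_pv=g$ weakly in $G$, where
$0\le g\in L^\infty(G)$ and $g=f(v)$ a.e.\ in $\{\nabla v\ne0\}$ for some bounded Borel function $f$.

Then $\lambda(\{v>t\})\le\lambda(G)$ for all $t\in[0,\max v)$. Moreover, for all $x,y\in\R^N$,
\begin{equation}\label{almostmon}
v(y)>v(x)\quad\Longrightarrow\quad |y|<|x|+2\lambda(G).
\end{equation}
\end{theorem}

\begin{remark}
When $G$ is a ball, Theorem~\ref{chords} reduces to radial symmetry, for which we claim no
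novelty. Its proof follows Brock's scheme~\cite{Brock2}: symmetrization cannot lower the energy of
a solution to first order, and this forces local symmetry. We use a one-sided flow that leaves $G$
fixed, in the spirit of the partial symmetrization in~\cite{Solynin}. The energy is handled through
pairs of intervals, as in~\cite{CHVY}, and through a layer-cake formula for differences, as
in~\cite{AL}. A related dissipation estimate for Brock's flow appears in~\cite[Section~4.1]{Yang}.
\end{remark}

The idea behind Theorem~\ref{general} is as follows. By Theorem~\ref{chords}, it is enough to
control $u$ in a thin annulus along $\partial B$. There we compose $u$ with the inverse of a radial
solution. After this change of unknown the equation can be linearized without differentiating $f$.
An energy estimate shows that the quadratic errors are of order $\delta$, and a duality argument of
Aubin-Nitsche type turns this into an $L^1$ bound of order $\delta$. Both steps involve the values
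on the inner sphere of the annulus, and these are absorbed by using Theorem~\ref{chords} again.

Section~\ref{s2} collects the tools we need. Theorem~\ref{chords} is proved in Section~\ref{s3}.
Section~\ref{s4} contains the compactness step and Section~\ref{s5} the estimates in the annulus.
Theorems~\ref{general} and~\ref{main} are proved in Sections~\ref{s6} and~\ref{s7}.

\section{Notation and background from the literature}\label{s2}

We write $p':=p/(p-1)$, $\hat x:=x/|x|$ and $\Phi(\xi):=|\xi|^{p-2}\xi$, and we denote by $\Phi'$
the Jacobian matrix of $\Phi$. The component of $\nabla z(x)$ orthogonal to $x$ is $\nabla_Tz(x)$.
For a set $E$, we denote by $\chi_E$ its indicator, by $P(E)$ its perimeter and by $E^*$ the ball
centered at the origin with $|E^*|=|E|$. Thus $\{u^*>t\}=\{u>t\}^*$. For every $r\ge0$ we have
$|E^*\Delta B_r|\le|E\Delta B_r|$. Hence, for any measurable choice of radii $r(t)$,
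\begin{equation}\label{cake}
\|u-u^*\|_{L^1(\R^N)}=\int_0^M\big|\{u>t\}\Delta\{u>t\}^*\big|\,dt
\le2\int_0^M\big|\{u>t\}\Delta B_{r(t)}\big|\,dt .
\end{equation}
The quantitative isoperimetric inequality~\cite{FMP} states that
\begin{equation}\label{FMP}
\mathcal A(\Omega)^2\le C(N)\,D(\Omega).
\end{equation}

A bounded weak solution of $-\Delta_pv=g\in L^\infty$ is locally $C^{1,\alpha}$. The local bounds
depend only on $N$, $p$, $\|v\|_\infty$, $\|g\|_\infty$ and the distance from the
boundary~\cite{DiB,Tolk}. In a smooth domain with zero boundary data, they hold up to the
boundary~\cite{Lieb}. Nonnegative $p$-superharmonic functions satisfy the strong minimum principle
and the Hopf lemma~\cite{Vaz}.

For linear equations we refer to~\cite[Chapters~8 and~9]{GT}. In particular, let $z$ be a weak
solution of $\dive(\mathbf A\nabla z)+\langle\mathbf b,\nabla z\rangle+\mathbf c\,z=0$ in an open
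set $\mathcal O$, with $\mathbf A$ uniformly elliptic and $C^{0,\alpha}$, and $\mathbf b,\mathbf c$
bounded. Then
\begin{equation}\label{lin}
\|z\|_{C^{1,\alpha}(\Sigma)}\le C\|z\|_{L^1(\mathcal O)}
\end{equation}
for compact $\Sigma\subset\mathcal O$, where $C$ depends only on the two sets and on the bounds for
the coefficients. The set $\Sigma$ may also touch a smooth open portion of $\partial\mathcal O$ on
which $z=0$.

We use three standard facts on Sobolev functions. First, if $F$ is Lipschitz and $f$ is any Borel
representative of $F'$, then $\nabla F(v)=f(v)\nabla v$ a.e., and $\nabla v=0$ a.e.\ on the preimage
of a null set. Second, if $\varphi\in W^{1,p}(\R^N)$ and $|\varphi|\le v$ for some
$v\in W_0^{1,p}(\Omega)$, then $\varphi\in W^{1,p}_0(\Omega)$. The third is Stampacchia's lemma: for
$0\le Y\in W^{1,1}(\R^N)$ with compact support,
\begin{equation}\label{stamp}
\int_{\{Y>s\}}|\nabla Y|\le L\,|\{Y>s\}|\ \text{ for all }s>0
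\quad\Longrightarrow\quad \|Y\|_\infty\le C(N)\,L\,|\{Y>0\}|^{1/N}.
\end{equation}
Indeed, by the Sobolev inequality, $y(s):=\int(Y-s)_+$ satisfies $y\le CL(-y')^{1+1/N}$, and one
integrates this inequality.

For an open set $\mathcal O$ and $\eta>0$, let
\[
\mathcal J_\eta(Y;\mathcal O):=\eta^{-N-p}
\iint_{\{x,\tilde x\in\mathcal O,\ |x-\tilde x|<\eta\}}\big(Y(x)-Y(\tilde x)\big)_+^p\,dx\,d\tilde x .
\]
By~\cite{BBM,Brezis}, a function $Y\in L^p(\R^N)$ belongs to $W^{1,p}(\R^N)$ if and only if
$\mathcal J_\eta(Y;\R^N)$ stays bounded as $\eta\to0$. In that case, with $\mathcal O=\R^N$,
\begin{equation}\label{BBM}
\lim_{\eta\to0}\mathcal J_\eta(Y;\mathcal O)=c(N,p)\int_{\mathcal O}|\nabla Y|^p,\qquad c(N,p)>0.
\end{equation}
By dominated convergence, \eqref{BBM} also holds in any open set $\mathcal O$ if $Y$ is Lipschitz
with bounded support.

Finally, set $V(\xi):=(1+|\xi|)^{p-2}|\xi|^2$. For $|\theta|=1$, $\xi\in\R^N$ and $|s|\le1$ we have,
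with constants depending only on $p$,
\begin{gather}
\langle\Phi(\theta+\xi)-\theta,\xi\rangle\ge cV(\xi),\qquad
|\Phi(\theta+\xi)-\theta|\le C(1+|\xi|)^{p-2}|\xi|,\label{el1}\\
|\Phi(\theta+\xi)-\theta-\Phi'(\theta)\xi|
+\Big|\frac{|\theta+\xi|^p-1}p-\langle\theta,\xi\rangle\Big|\le CV(\xi),\qquad
|s||\xi|\le s^2+CV(\xi).\label{el2}
\end{gather}
Those in~\eqref{el1} are the usual monotonicity inequalities. Those in~\eqref{el2} follow from
Taylor's formula and Young's inequality if $|\xi|\le1/2$, and from $V(\xi)\ge c|\xi|^p$ otherwise.

\section{A one-sided symmetrization and proof of Theorem~\ref{chords}}\label{s3}

In this section $G$ and $v$ are as in Theorem~\ref{chords}, $\lambda:=\lambda(G)$, and $R$ is such
that $G\subset B_R$.

Let $\mathcal F$ be the family of finite unions of bounded open intervals with pairwise disjoint
closures. Given $E\in\mathcal F$, we translate each component so that its midpoint solves
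\[
\dot m=-(m-\lambda)_+ .
\]
When two components touch, we replace the set by the interior of its closure and continue. There are
finitely many collisions, so this defines $E^\tau\in\mathcal F$ for all times $\tau\ge0$. For $s>0$ put
\[
I_s(E,\tilde E):=\big|\{(y,\tilde y)\in E\times\tilde E:\ |y-\tilde y|<s\}\big| .
\]

\begin{lemma}\label{flow}
Let $E,\tilde E\in\mathcal F$ be contained in $(-R,R)$. Then $|E^\tau|=|E|$, and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|E^\tau\cap\tilde E^\tau|$ and $I_s(E^\tau,\tilde E^\tau)$ are nondecreasing in $\tau$;
\item if $J$ and $\tilde J$ are components of $E$ and $\tilde E$ that undergo no collision up to
time $\tau$, then
\[
I_s(E^\tau,\tilde E^\tau)-I_s(E,\tilde E)\ge I_s(J^\tau,\tilde J^\tau)-I_s(J,\tilde J);
\]
\item $|E^\tau\Delta\tilde E^\tau|\le|E\Delta\tilde E|$, and $E\subset\tilde E$ implies
$E^\tau\subset\tilde E^\tau$;
\item if $[y,y+R\tau]\subset E$ then $y\in E^\tau$, and if $y\in E^\tau$ then $[y,y+R\tau]$
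meets $\overline E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A collision changes the set by finitely many points. Between collisions, both quantities in~(i) are
sums over pairs of components. For two intervals of given lengths, each summand is a nonincreasing
function of the distance between the midpoints. This distance does not increase, because
$(m-\lambda)_+$ is nondecreasing in $m$. This proves~(i) and~(ii). Claim~(iii) follows from~(i),
since in $\mathcal F$ an inclusion up to a null set is an inclusion. Claim~(iv) holds because all
components move to the left with speed at most $R$.
\end{proof}

We call a chord $(a,b)$ of $\{v>t\}$, with direction $e$, \emph{regular} if $t>0$ and
$\partial_ev(a)>0>\partial_ev(b)$.

\begin{lemma}\label{refl}
If $(a,b)$ is a regular chord with direction $e$ and $m(a,b)>\lambda$, then
\begin{equation}\label{reflection}
\nabla v(b)=\nabla v(a)-2\langle\nabla v(a),e\rangle\,e .
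\end{equation}
\end{lemma}

\begin{proof}
After a rotation, $e=e_N$. We write $x=(x',y)\in\R^{N-1}\times\R$.

\emph{Step 1: the symmetrized function.}
Let $\mathcal R$ be the set of $(x',t)$ such that $t>0$ is not a critical value of $v(x',\cdot)$.
It is open. By Sard's lemma for $C^1$ functions of one variable, for each $x'$ it contains $(x',t)$
for a.e.\ $t>0$. On $\mathcal R$, the set $E_{x',t}:=\{y: v(x',y)>t\}$ belongs to $\mathcal F$ and
depends continuously on $(x',t)$ in $L^1$. By Lemma~\ref{flow}(iii), so does $E^\tau_{x',t}$.
Moreover, $y\in E^\tau_{x',t}$ exactly when
$|E^\tau_{x',t}\cap(y-\frac1n,y+\frac1n)|=\frac2n$ for some $n$, which is a Borel condition on
$(x',y,t)$. We may therefore define
\[
v_\tau(x',y):=\int_0^\infty\chi_{E^\tau_{x',t}}(y)\,dt .
\]
The sets $E^\tau_{x',t}$ decrease in $t$. Hence, for a.e.\ $t$, we have $v_\tau(x',y)>t$ if and only
if $y\in E^\tau_{x',t}$. It follows that $v_\tau$ and $v$ are equimeasurable. By Lemma~\ref{flow}(iv),
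\begin{equation}\label{close}
|v_\tau(x)-v(x)|\le\max_{0\le s\le R\tau}|v(x+se_N)-v(x)| .
\end{equation}
Each component $J$ of the section $\{y:(x',y)\in G\}$ has midpoint at most $\lambda$, so $J^\tau=J$
and $|E^\tau_{x',t}\cap J|\ge|E_{x',t}\cap J|$. Summing over $J$, we see that $v_\tau=0$ a.e.\ outside $G$.

\emph{Step 2: the decrease of the energy.}
By the implicit function theorem, there are a neighborhood $Q=B'\times(t_-,t_+)$ of $(a',v(a))$,
with $B'$ a ball of $\R^{N-1}$, and functions $\alpha,\beta\in C^1(\overline Q)$ with the following
properties. The interval $J_{x',t}:=(\alpha(x',t),\beta(x',t))$ is a component of
$\{v(x',\cdot)>t\}$, and at $(a',v(a))$ it is the given chord. Its midpoint exceeds $\lambda$, its
distance from the other components is bounded below, and $\partial_t\alpha>0>\partial_t\beta$ on
$\overline Q$.

For small $\tau$ these intervals undergo no collision. With $\vartheta:=1-\exp(-\tau)$, their
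endpoints become
\[
\alpha^\tau=\alpha-\vartheta\Big(\frac{\alpha+\beta}2-\lambda\Big),\qquad
\beta^\tau=\beta-\vartheta\Big(\frac{\alpha+\beta}2-\lambda\Big).
\]
Let $\xi:=\nabla\alpha$ and $\zeta:=-\nabla\beta$, the gradients being taken in $(x',t)$. Then
\begin{equation}\label{conv}
\nabla\alpha^\tau=(1-\vartheta)\xi+\vartheta\,\frac{\xi+\zeta}2,\qquad
-\nabla\beta^\tau=(1-\vartheta)\zeta+\vartheta\,\frac{\xi+\zeta}2 .
\end{equation}
On the cylinder $\mathcal C:=B'\times\R$ define
$\hat v_\tau(x',y):=\int_{t_-}^{t_+}\chi_{J^\tau_{x',t}}(y)\,dt$. This function is Lipschitz, since
$\partial_t\alpha^\tau$ and $-\partial_t\beta^\tau$ are bounded below by a positive constant. The
changes of variables $y=\alpha^\tau(x',t)$ and $y=\beta^\tau(x',t)$ give
\begin{equation}\label{hodo}
\int_{\mathcal C}|\nabla\hat v_\tau|^p
=\int_Q\big(\Gamma(\nabla\alpha^\tau)+\Gamma(-\nabla\beta^\tau)\big),\qquad
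\Gamma(\xi):=\xi_N\left|\frac{(\xi',1)}{\xi_N}\right|^p .
\end{equation}
The function $\Gamma$ is strictly convex on $\{\xi_N>0\}$, because $|\cdot|^p$ is strictly convex and
$\xi\mapsto(\xi',1)/\xi_N$ is injective.

We have $(t_1-t_0)_+^p=p(p-1)\iint_{t_0\le\tilde t<t<t_1}(t-\tilde t)^{p-2}\,d\tilde t\,dt$.
Therefore, with $s:=(\eta^2-|x'-\tilde x'|^2)^{1/2}$,
\[
\mathcal J_\eta(v_\tau;\R^N)=\frac{p(p-1)}{\eta^{N+p}}
\iint_{|x'-\tilde x'|<\eta}\ \iint_{0<\tilde t<t}(t-\tilde t)^{p-2}
\Big(2s|E_{x',t}|-I_s\big(E^\tau_{x',t},E^\tau_{\tilde x',\tilde t}\big)\Big).
\]
The same formula holds for $\mathcal J_\eta(\hat v_\tau;\mathcal C)$, with $J$ in place of $E$ and with
$(x',t)$ and $(\tilde x',\tilde t)$ restricted to $Q$. We apply Lemma~\ref{flow}(ii) when both points
lie in $Q$, and Lemma~\ref{flow}(i) otherwise. This gives
\[
\mathcal J_\eta(v;\R^N)-\mathcal J_\eta(v_\tau;\R^N)
\ge\mathcal J_\eta(\hat v_0;\mathcal C)-\mathcal J_\eta(\hat v_\tau;\mathcal C)\ge0 .
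\]
Letting $\eta\to0$, we find that $v_\tau\in W^{1,p}(\R^N)$. Since $G$ is $C^1$, it follows that
$v_\tau\in W^{1,p}_0(G)$. By \eqref{BBM}, \eqref{conv}, \eqref{hodo} and convexity,
\begin{equation}\label{drop}
\int_G|\nabla v|^p-\int_G|\nabla v_\tau|^p
\ge\vartheta\int_Q\Big(\Gamma(\xi)+\Gamma(\zeta)-2\Gamma\Big(\frac{\xi+\zeta}2\Big)\Big).
\end{equation}

\emph{Step 3: use of the equation.}
Let $F(t):=\int_0^tf$. By convexity, the equation and equimeasurability,
\[
\frac1p\int_G\big(|\nabla v|^p-|\nabla v_\tau|^p\big)\le-\int_Gg\,(v_\tau-v)
=\int_G\big(F(v_\tau)-F(v)-g\,(v_\tau-v)\big).
\]
By~\eqref{close}, the last integrand is bounded by $C\tau$, and it is $o(\tau)$ at each point where
$\nabla v=0$. At almost every other point $x$, the function $F$ is differentiable at $v(x)$ with
derivative $f(v(x))=g(x)$, so the integrand is again $o(\tau)$. By dominated convergence, the
left-hand side of~\eqref{drop} is at most $o(\tau)$. Hence $\xi=\zeta$ in $Q$. Since
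$\nabla v(a)=(-\xi',1)/\xi_N$ and $\nabla v(b)=(-\zeta',-1)/\zeta_N$, this is~\eqref{reflection}.
\end{proof}

\begin{lemma}\label{locrad}
Let $(a_0,b_0)$ be a regular chord with $m(a_0,b_0)>\lambda$. Then there are $c\in\R^N$ and a $C^1$
function $\Theta$, with $\Theta'<0$, such that $v(x)=\Theta(|x-c|)$ near $a_0$ and near $b_0$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ and $\mathcal U'$ be the neighborhoods of $a_0$ and $b_0$ swept by
$(x',\alpha(x',t))$ and $(x',\beta(x',t))$ for $(x',t)\in Q$, as in the previous proof. In each of
them, the level sets of $v$ are connected $C^1$ hypersurfaces. If $Q$ is small, every pair
$(a,b)\in\mathcal U\times\mathcal U'$ with $v(a)=v(b)$ is a regular chord with offset larger than
$\lambda$. Indeed, along the segment, $v$ is strictly monotone near both ends and larger than $t_+$
elsewhere.

Let $n:=\nabla v/|\nabla v|$. For such a pair, \eqref{reflection} gives
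\[
a+r\,n(a)=b+r\,n(b)=:c,\qquad\text{where}\quad
r:=\frac{|b-a|^2}{2\langle n(a),b-a\rangle}=\frac{|b-a|^2}{2\langle n(b),a-b\rangle}>0 .
\]
For fixed $a$, the first expression for $r$ is smooth in $b$, with gradient
\[
\frac{b-a-r\,n(a)}{\langle n(a),b-a\rangle}=-\frac{r\,n(b)}{\langle n(a),b-a\rangle}.
\]
This vector is normal to the level set, so $r$ and $c$ do not change as $b$ moves on it. The same
holds for $a$. Thus $r=r(t)$ and $c=c(t)$ depend only on the level $t$. Since $|a-c|=|b-c|$, we have
$m(a,b)=\langle c(t),e\rangle$.

Now fix the line through such a pair and let $t$ vary. The endpoints move along the line with
velocities $1/\partial_ev(a)$ and $1/\partial_ev(b)$, which are opposite by~\eqref{reflection}. So
$\langle c(t),e\rangle$ is locally constant. At each level the available directions $e$ fill an open
subset of the sphere, and therefore $c$ is constant. Finally, $|x-c|=r(v(x))$ in
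$\mathcal U\cup\mathcal U'$, and differentiating along the line gives $r'=-1/|\nabla v|$. We take
$\Theta:=r^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chords}]
Suppose that some set $\{v>t\}$ has a chord with offset larger than $\lambda$. We raise the level
slightly and use Sard's lemma on the line of this chord. This gives a regular chord at a level
$t_0>0$, with direction $e$ and offset $m_0>\lambda$. For $0<t\le t_0$, let $(a(t),b(t))$ be the chord
of $\{v>t\}$ that contains it. Let $t_*$ be the infimum of the $t\in(0,t_0]$ such that these chords
are regular at all levels in $[t,t_0]$. By the implicit function theorem, $t_*<t_0$ and
$a,b\in C^1((t_*,t_0])$.

By Lemma~\ref{refl}, the offset is locally constant wherever it exceeds $\lambda$. So it equals $m_0$
on $(t_*,t_0]$. Lemma~\ref{locrad} then applies at all these levels, with the same center $c$. Since
$-\Delta_pv\ge0$, the function $r^{N-1}|\Theta'(r)|^{p-1}$ is nondecreasing in $r$. Hence
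$|b(t)-c|^{N-1}|\nabla v(b(t))|^{p-1}$ does not decrease as $t\downarrow t_*$. As $G$ is bounded,
\[
\partial_ev(a(t))=-\partial_ev(b(t))=|\nabla v(b(t))|\,\frac{|b(t)-a(t)|}{2|b(t)-c|}
\]
stays bounded away from zero.

As $t\downarrow t_*$, the chords increase to a chord of $\{v>t_*\}$ with offset $m_0$. If $t_*>0$, this
chord is regular, and the implicit function theorem contradicts the definition of $t_*$. If $t_*=0$,
it is a chord of $G$, which contradicts $m_0>\lambda$. This proves the first claim.

To prove~\eqref{almostmon}, we may assume that $|y|\ge|x|$. Let $(a,b)$ be the chord of $\{v>v(x)\}$
through $y$ with direction $e=(y-x)/|y-x|$. Then $\langle a,e\rangle\ge\langle x,e\rangle$ and
$\langle b,e\rangle>\langle y,e\rangle$. Therefore
\[
\lambda\ge m(a,b)>\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2 .\qedhere
\]
\end{proof}

\section{A compactness argument}\label{s4}

From now on, $B:=B_1$ and $d(x):=d_B(x)=(1-|x|)_+$. In Sections~\ref{s4} and~\ref{s5} we consider
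solutions $u_k$ of~\eqref{P} in bounded open sets $\Omega_k$, with nonlinearities $f_k$, such that
\begin{equation}\label{seq}
\|u_k\|_\infty=1,\qquad 0\le f_k\le\Lambda\ \text{ on }[0,1],\qquad
\delta_k:=\delta(\Omega_k,B)\to0 .
\end{equation}
We set $F_k(t):=\int_0^tf_k$.

\begin{lemma}\label{compact}
We have $\|(d-d_{\Omega_k})_+\|_\infty\to0$. In particular, each compact subset of $B$ lies in
$\Omega_k$ for large $k$, and $u_k$ is bounded in $C^{1,\alpha}$ there.

Along a subsequence, $F_k\to F$ uniformly on $[0,1]$, and $u_k\to U(|x|)$ uniformly in $\R^N$ and in
$C^1_{\rm loc}(B)$. Here $U\in C^1([0,1])$ is nonincreasing, and $U=0$ on $[1,\infty)$. Moreover, for
some $\bar r\in(\frac12,1)$,
\begin{equation}\label{radial}
U'<0\ \text{ on }[\bar r,1],\qquad
\big(r^{N-1}|U'|^{p-1}\big)'=r^{N-1}F'(U)\ \text{ a.e.\ on }[\bar r,1].
\end{equation}
\end{lemma}

\begin{proof}
If $y\in B\setminus\Omega_k$, then $B_{d(y)/3}(y)\subset\{2d_{\Omega_k}<d\}$. Hence
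$d\le C\delta_k^{1/N}$ outside $\Omega_k$, and so $d\le d_{\Omega_k}+C\delta_k^{1/N}$ everywhere.

We have $\int|\nabla u_k|^p\le\Lambda|\Omega_k|\le C$. Along a subsequence, $u_k\to u$ weakly in
$W^{1,p}(\R^N)$ and in $C^1_{\rm loc}(B)$, $F_k\to F$ uniformly, and $f_k(u_k)\to g$ weakly-$*$ in
$L^\infty(B)$. Since $|\Omega_k\setminus B|\to0$, we have $u\in W^{1,p}_0(B)$. Also $-\Delta_pu=g\ge0$
in $B$, so $u\in C^1(\overline B)$. Passing to the limit in $\nabla F_k(u_k)=f_k(u_k)\nabla u_k$ gives
$\nabla F(u)=g\nabla u$. Thus $g=F'(u)$ a.e.\ in $\{\nabla u\neq0\}$.

Given $t>0$, take any $r<1$ such that $u<t$ on $\{|x|\ge r\}$. For large $k$ we have $u_k<t$ near
$\partial B_r$, so $Y:=(u_k-t)_+\chi_{\{|x|>r\}}$ lies in $W_0^{1,p}(\Omega_k)$. Testing the equation
with $(Y-s)_+$ gives $\int_{\{Y>s\}}|\nabla Y|^p\le\Lambda|\{Y>s\}|$. By H\"older's inequality
and~\eqref{stamp},
\[
u_k\le t+C|\Omega_k\setminus B_r|^{1/N}\qquad\text{on }\{|x|>r\}.
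\]
Since $t$ and $1-r$ can be taken arbitrarily small, $u_k\to u$ uniformly in $\R^N$. Thus $\max u=1$,
and $u>0$ in $B$ by the strong minimum principle.

By Theorem~\ref{chords} with $G=B$, we have $u=U(|x|)$ with $U$ nonincreasing. Then $g$ is radial, and
$r^{N-1}|U'(r)|^{p-1}=\int_0^rs^{N-1}g(s)\,ds$ is Lipschitz, nondecreasing and not identically zero.
This gives~\eqref{radial}.
\end{proof}

We keep this subsequence and put $\bar t:=U(\bar r)$. Next we construct a radial solution for the
nonlinearity $f_k$ that vanishes on $\partial B$ and agrees with $u_k$ at one point. We describe it by
the radius $\rho_k(t)$ of its level set at height $t$, and by the $p$-th power $q_k(t)$ of its slope there.

\begin{lemma}\label{profile}
Let $r_1\in(\bar r,1)$ be close enough to $1$. For large $k$ there are Lipschitz functions
$\rho_k,q_k$ on $[0,\bar t]$ such that
\begin{equation}\label{ode}
\rho_k'=-q_k^{-1/p},\qquad
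\frac{q_k'}{p'}=(N-1)\frac{q_k^{1/p'}}{\rho_k}-f_k,\qquad
\rho_k(0)=1,\qquad \rho_k\big(u_k(r_1e_1)\big)=r_1 .
\end{equation}
Moreover, $\rho_k\to U^{-1}$ in $C^1([0,\bar t])$, and $1/C\le q_k\le C$ and $|q_k'|\le C$, with $C$
independent of $k$ and $r_1$.
\end{lemma}

\begin{proof}
For $\kappa>0$ and $\tilde F\in C([0,\bar t])$, consider the system
\[
\rho(t)=1-\int_0^tq^{-1/p},\qquad
q(t)=\kappa-p'\tilde F(t)+p'(N-1)\int_0^t\frac{q^{1/p'}}{\rho}.
\]
By~\eqref{radial}, it is solved by $\rho=U^{-1}$ and $q=|U'(\rho)|^p>0$ when
$\kappa=\kappa_\infty:=|U'(1)|^p$ and $\tilde F=F$. In the unknowns $(\rho,q+p'\tilde F)$ it is an
ordinary differential system, continuous in $t$ and smooth in the unknowns. So, for $(\kappa,\tilde F)$
near $(\kappa_\infty,F)$, it has a unique solution on $[0,\bar t]$. This solution depends continuously
on $(\kappa,\tilde F)$ in the uniform norm, and it is $C^1$ in $\kappa$.

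At $(\kappa_\infty,F)$ we have $\partial_\kappa\rho(t)=\frac1p\kappa_\infty^{-1-1/p}\,t+o(t)$ as $t\to0$.
Hence $\partial_\kappa\rho(U(r_1))>0$ if $r_1$ is close to $1$. Since $u_k(r_1e_1)\to U(r_1)$, the
intermediate value theorem gives $\kappa_k\to\kappa_\infty$ such that the solution with data
$(\kappa_k,F_k)$ satisfies the last condition in~\eqref{ode}. The remaining claims follow from the
uniform convergence of $(\rho_k,q_k)$, whose limit does not depend on $r_1$.
\end{proof}

\section{Estimates in a boundary layer}\label{s5}

We now drop the index $k$. All statements are meant for large $k$, and $o(1)$ denotes a quantity that
tends to zero as $k\to\infty$ with $r_1$ fixed. Constants may depend on $N,p,\Lambda,U,\bar r$, but
never on $k$. They do not depend on $r_1$ until we fix it, before Lemma~\ref{dual}.

By Lemma~\ref{compact}, $u<\bar t$ in a fixed neighborhood of $\{|x|\ge r_1\}$. We extend $\rho$ and $q$
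as constants beyond $\bar t$, and we set
\begin{gather*}
\ell:=1-r_1,\qquad A:=\{r_1<|x|<1\},\qquad S:=\{2d_\Omega<d\},\\
w:=\rho(u),\qquad z:=w-|x|,\qquad \omega:=\max_{\partial B_{r_1}}|z| .
\end{gather*}
Then $1/2\le w\le1$, $1-w\le Cu$ and $1-w\in W^{1,p}_0(\Omega)$. By Lemmas~\ref{compact}
and~\ref{profile}:
\begin{itemize}
\item $z\to0$ uniformly in $A$, and $w\to1$ uniformly outside $B$;
\item on compact subsets of $\{\bar r<|x|<1\}$, $z$ tends to $0$ in $C^1$ and is bounded in $C^{1,\alpha}$;
\item $z(r_1e_1)=0$.
\end{itemize}
In the next identity, $f$ enters only through the bounded function $q'$, which we define pointwise
by~\eqref{ode}. The point is that $q'$ multiplies a term that is quadratic in $\nabla z$.

\begin{lemma}\label{identity}
On $\{|x|\ge r_1\}$, define $X:=q(u)\big(\Phi(\nabla w)-\hat x\big)$ and
\[
h:=(N-1)\,q(u)\Big(\frac1w-\frac1{|x|}\Big)
-q(u)^{1/p}q'(u)\Big(\frac{|\nabla w|^p-1}p-\langle\hat x,\nabla z\rangle\Big).
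\]
Then, for every bounded $\varphi\in W^{1,p}_0(\Omega)$ that vanishes in $B_{r_1}$,
\begin{equation}\label{weak}
\int_{\{|x|>r_1\}}\big(\langle X,\nabla\varphi\rangle+h\varphi\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $q$ and $q'$ for $q(u)$ and $q'(u)$. We have $\nabla u=-q^{1/p}\nabla w$, and so
$q\,\Phi(\nabla w)=-q^{1/p}\Phi(\nabla u)$. Testing~\eqref{P} with $q^{1/p}\varphi$ shows that, when
paired with $\varphi$,
\[
\dive\big(q\,\Phi(\nabla w)\big)=q^{1/p}\Big(f(u)-\frac{q'}p|\nabla w|^p\Big)
=(N-1)\frac qw-q^{1/p}q'\Big(\frac1{p'}+\frac{|\nabla w|^p}p\Big),
\]
where we used~\eqref{ode}. By the chain rule,
\[
\dive(q\,\hat x)=(N-1)\frac q{|x|}-q^{1/p}q'\big(1+\langle\hat x,\nabla z\rangle\big).
\]
Subtracting gives the claim.
\end{proof}

\begin{lemma}\label{energy}
If $\ell$ is small enough, then
\[
\mathcal E:=\int_A\big(V(\nabla z)+z^2\big)+\int_{\partial B}|z|\,d\HH\le C\delta+o(1)\,\omega .
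\]
\end{lemma}

\begin{proof}
Let $\varphi:=w-1+\min\{d,2d_\Omega\}\in W^{1,p}_0(\Omega)$. We have $\varphi=z-(d-2d_\Omega)_+$ in $A$,
and $\varphi=w-1$ outside $B$. By Lemma~\ref{compact}, $\varphi=z$ near $\partial B_{r_1}$, and
$\varphi=o(1)$ uniformly on $\{|x|\ge r_1\}$. We use~\eqref{weak} with $\varphi$ multiplied by radial
cutoffs that increase to $\chi_{\{|x|>r_1\}}$. Since $X$ is continuous and $o(1)$ near
$\partial B_{r_1}$, we obtain
\[
\int_{\{|x|>r_1\}}\big(\langle X,\nabla\varphi\rangle+h\varphi\big)
=-\int_{\partial B_{r_1}}z\,\langle X,\hat x\rangle\,d\HH\le o(1)\,\omega .
\]
In $A$ we have $|\varphi-z|+|\nabla\varphi-\nabla z|\le4\chi_S$ and, by~\eqref{el2},
$|h|\le C(|z|+V(\nabla z))$. Together with~\eqref{el1}, this gives
\[
\langle X,\nabla\varphi\rangle\ge cV(\nabla z)-C\chi_S,\qquad
|h\varphi|\le Cz^2+C\chi_S+o(1)V(\nabla z)\qquad\text{in }A.
\]
In $\Omega\setminus B$ we have $\langle X,\nabla\varphi\rangle\ge c|\nabla w|^p-C$ and
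$|h\varphi|\le o(1)(1+|\nabla w|^p)$. Outside $\Omega\cup B$ the integrand vanishes a.e. Therefore
\begin{equation}\label{en1}
\int_AV(\nabla z)+\int_{\Omega\setminus B}|\nabla w|^p\le C\delta+C\int_Az^2+o(1)\,\omega .
\end{equation}
Integrating $\partial_r(z^2)$ along rays from $\partial B_{r_1}$ and using~\eqref{el2}, we get
\[
\int_Az^2\le C\ell\Big(\omega^2+\int_A|z||\nabla z|\Big)
\le C\ell\Big(\omega^2+\int_A\big(z^2+V(\nabla z)\big)\Big).
\]
Recall that $\omega=o(1)$. For small $\ell$ we can absorb, and we find that both $\int_Az^2$ and the
left-hand side of~\eqref{en1} are at most $C\delta+o(1)\omega$. Finally, $|z|=1-w$ on $\partial B$, and
$1-w$ has compact support. Integrating along rays outside $B$,
\[
\int_{\partial B}|z|\,d\HH\le\int_{\Omega\setminus B}|\nabla w|
\le\delta+\int_{\Omega\setminus B}|\nabla w|^p .\qedhere
\]
\end{proof}

We now linearize~\eqref{weak}. Let $\sigma:=q\circ\rho^{-1}$, so that $q(u)=\sigma(w)$ in $A$. The
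function $\sigma$ is Lipschitz and bounded between two positive constants, uniformly in $k$. Define
\[
\mathcal LZ:=\dive\big(\sigma(|x|)\,\Phi'(\hat x)\nabla Z\big)+(N-1)\frac{\sigma(|x|)}{|x|^2}\,Z,
\qquad \Phi'(\hat x)=I+(p-2)\,\hat x\otimes\hat x,
\]
and the associated symmetric form
\[
\mathcal B(Z,\psi):=\int_A\sigma(|x|)
\Big(\langle\Phi'(\hat x)\nabla Z,\nabla\psi\rangle-\frac{N-1}{|x|^2}Z\psi\Big).
\]
If $\ell$ is small, $\mathcal B$ is coercive on $H_0^1(A)$ by the Poincar\'e inequality, so
$\mathcal L$ satisfies the comparison principle in $A$. Also, the function $\beta:=2-(d/\ell)^2$
satisfies $1\le\beta\le2$ and $\mathcal L\beta\le-c\ell^{-2}+C\ell^{-1}\le-1$ in $A$.

\emph{We now fix $r_1$} so that these properties and Lemmas~\ref{profile} and~\ref{energy} hold.
Let $Z\in H^1(A)$ solve
\[
\mathcal LZ=0\ \text{ in }A,\qquad Z=z\ \text{ on }\partial B_{r_1},\qquad Z=0\ \text{ on }\partial B .
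\]
By comparison with $\pm\omega\beta$, and by~\eqref{lin},
\begin{equation}\label{Zbound}
\|Z\|_{L^\infty(A)}+\|Z\|_{C^{1,1/2}(\{1-\ell/2\le|x|\le1\})}\le C\omega .
\end{equation}

\begin{lemma}\label{dual}
We have $\|z-Z\|_{L^1(A)}\le C\delta+o(1)\,\omega$.
\end{lemma}

\begin{proof}
Let $\psi\in H^1_0(A)$ solve $\mathcal L\psi=\operatorname{sign}(z-Z)$. By comparison, $|\psi|\le\beta$.
The coefficients of $\mathcal L$ are uniformly Lipschitz, so $\psi$ is bounded in $W^{2,s}(A)$ for each
$s<\infty$. In particular $\|\psi\|_{C^1(\overline A)}\le C$, and $|\psi|\le Cd$. We integrate by parts
and use $\mathcal B(Z,\psi)=0$:
\begin{equation}\label{du1}
\int_A|z-Z|=\int_A(z-Z)\,\mathcal L\psi\le|\mathcal B(z,\psi)|+C\int_{\partial B}|z|\,d\HH .
\end{equation}
Since $|\sigma(w)-\sigma(|x|)|\le C|z|$, it follows from~\eqref{el2} that, a.e.\ in $A$,
\[
\big|X-\sigma(|x|)\Phi'(\hat x)\nabla z\big|+\Big|h+(N-1)\frac{\sigma(|x|)}{|x|^2}z\Big|
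\le C\big(V(\nabla z)+z^2\big).
\]
Hence
\begin{equation}\label{du2}
|\mathcal B(z,\psi)|\le\Big|\int_A\big(\langle X,\nabla\psi\rangle+h\psi\big)\Big|+C\mathcal E .
\end{equation}

The function $\psi$ need not vanish on $\partial\Omega$, so we cannot use it in~\eqref{weak}. Recalling
that $z=d-(1-w)\le d$ in $A$, we split it as
\[
\psi=\psi_1+\psi_2,\qquad
\psi_1:=\frac\psi d\,\min\{d,2(1-w)\},\qquad \psi_2:=\frac\psi d\,(2z-d)_+ .
\]
Let $T:=\{x\in A:2z>d\}$. Since $|\nabla(\psi/d)|\le C/d$, we have
$|\psi_2|+|\nabla\psi_2|\le C(1+|\nabla z|)\chi_T$. Thus $\psi_1\in W^{1,p}(A)$. As $|\psi_1|\le|\psi|$
and $|\psi_1|\le Cu$, the extension of $\psi_1$ by zero lies in $W^{1,p}_0(\Omega)$. It is therefore
admissible in~\eqref{weak}, and
\begin{equation}\label{du3}
\Big|\int_A\big(\langle X,\nabla\psi\rangle+h\psi\big)\Big|
=\Big|\int_A\big(\langle X,\nabla\psi_2\rangle+h\psi_2\big)\Big|
\le C\int_T(1+|\nabla z|)^p\le C|T|+C\mathcal E .
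\end{equation}

It remains to estimate $|T|$. For a.e.\ $\theta\in\partial B$, the function $r\mapsto z(r\theta)$ is
absolutely continuous on $[r_1,1]$ and nonpositive at $r=1$. If $r\theta\in T$, then~\eqref{el2} with
$s=1/4$ gives
\[
\frac{1-r}2<\int_r^1|\nabla z(s\theta)|\,ds\le\frac{1-r}4+C\int_{r_1}^1V(\nabla z(s\theta))\,ds .
\]
So the section of $T$ along this ray has length at most $C\int_{r_1}^1V(\nabla z(s\theta))\,ds$.
Integrating in $\theta$, we get $|T|\le C\mathcal E$. We conclude by \eqref{du1}--\eqref{du3} and
Lemma~\ref{energy}.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{s6}

By translation and scaling, we may assume that $B=B_1$ and $M=1$. If the theorem fails, there are
solutions $u_k$ with $\|u_k\|_\infty=1$, $0\le f_k\le\Lambda$ on $[0,1]$, and
\begin{equation}\label{contra}
\|u_k-u_k^*\|_{L^1(\R^N)}>k\,\delta_k .
\end{equation}
The left-hand side is at most $2(|B|+\delta_k)$, so $\delta_k\to0$ and~\eqref{seq} holds. We pass to
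the subsequence of Section~\ref{s4} and use the notation of Section~\ref{s5}.

\emph{Step 1: one level set controls $\omega$.}
Let $s\in(0,\ell/4)$, to be chosen independently of $k$. Put
\[
r_2:=1-s,\qquad t_2:=U(r_2),\qquad \Sigma:=\big\{\big||x|-r_2\big|\le s/2\big\},\qquad
G:=\{u>t_2\},\qquad\lambda:=\lambda(G).
\]
By Lemma~\ref{compact}, $G=\{r\theta:\theta\in\partial B,\ 0\le r<\varrho(\theta)\}$ for a $C^1$
function $\varrho$, and $\partial G\subset\Sigma$. Differentiating
$\varrho(\theta)+z(\varrho(\theta)\theta)=\rho(t_2)$, we find $|\nabla\varrho|\le2\max_\Sigma|\nabla_Tz|$.
Points $a,b\in\partial G$ have norm between $1/2$ and $1$. Hence $|\hat b-\hat a|\le2|b-a|$, and
\[
m(a,b)\le\frac{|\varrho(\hat b)-\varrho(\hat a)|}{|b-a|}\le\pi\max|\nabla\varrho| .
\]
Therefore
\begin{equation}\label{lam}
\lambda\le2\pi\max_\Sigma|\nabla_Tz|=o(1).
\end{equation}

We apply Theorem~\ref{chords} to $v:=(u-t_2)_+$. Let $x,y\in\partial B_{r_1}\subset G$ and
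$\tilde y:=(r_1+2\lambda)\hat y$. By~\eqref{almostmon}, $u(\tilde y)\le u(x)$. Since $|\nabla w|\le2$
in a fixed neighborhood of $\partial B_{r_1}$, we get $w(x)\le w(\tilde y)\le w(y)+4\lambda$. As
$z(r_1e_1)=0$, it follows that
\begin{equation}\label{om}
\omega\le4\lambda .
\end{equation}

\emph{Step 2: absorption.}
In a fixed neighborhood of $\Sigma$, compactly contained in $A$, we have $\nabla z=o(1)$. There,
\eqref{weak} can be read as a homogeneous linear equation for $z$. Indeed, $X=\mathbf A\nabla z$ with
\[
\mathbf A:=q(u)\int_0^1\Phi'(\hat x+t\nabla z)\,dt,
\]
which is uniformly elliptic and bounded in $C^{0,\alpha}$, while $|h|\le C(|z|+|\nabla z|)$. We may
assume that $\alpha\le1/2$. By~\eqref{lin}, \eqref{Zbound} and Lemma~\ref{dual},
\[
\|z-Z\|_{C^{1,\alpha}(\Sigma)}\le C_s\big(\|z\|_{L^1(A)}+\omega\big)\le C_s(\omega+\delta).
\]
We interpolate between this bound and Lemma~\ref{dual}. For each $\eta\in(0,1)$,
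\[
\|z-Z\|_{C^1(\Sigma)}\le\eta\,(\omega+\delta)+C_{s,\eta}\big(\delta+o(1)\,\omega\big).
\]
Since $\nabla_TZ=0$ on $\partial B$, \eqref{Zbound} gives $|\nabla_TZ|\le Cs^{1/2}\omega$ on $\Sigma$.
Combining these estimates with~\eqref{lam} and~\eqref{om}, we arrive at
\[
\lambda\le C\big(s^{1/2}+\eta\big)\lambda+C_{s,\eta}\big(\delta+o(1)\,\lambda\big),
\]
where $C$ is independent of $s$ and $\eta$. We fix $s$ and $\eta$ so that $C(s^{1/2}+\eta)\le1/2$.
For large $k$ we obtain $\lambda\le C\delta$. Then, by \eqref{om}, \eqref{Zbound} and Lemma~\ref{dual},
\begin{equation}\label{final}
\lambda+\|z\|_{L^1(A)}\le C\delta .
\end{equation}

\emph{Step 3: conclusion.}
For $t\ge t_2$, let $r(t):=\min\{|x|:u(x)\le t\}$. By~\eqref{almostmon},
$B_{r(t)}\subset\{u>t\}\subset B_{r(t)+2\lambda}$. Hence $|\{u>t\}\Delta B_{r(t)}|\le C\lambda$.

For $0<t<t_2$, let $r(t):=\rho(t)$. Both $\{u>t\}$ and $B_{r(t)}$ contain $\overline{B_{r_1}}$. A point
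$x\in A$ lies in their symmetric difference only if $t$ is between $\rho^{-1}(w(x))$ and
$\rho^{-1}(|x|)$, and these two values differ by at most $C|z(x)|$. Outside $B$, the symmetric
difference is contained in $\Omega\setminus B$.

By~\eqref{cake} and~\eqref{final},
\[
\|u-u^*\|_{L^1(\R^N)}\le C\big(\lambda+\|z\|_{L^1(A)}+|\Omega\setminus B|\big)\le C\delta ,
\]
with $C$ independent of $k$. This contradicts~\eqref{contra}.\qed

\section{Proof of Theorem~\ref{main}}\label{s7}

We first compare the various deficits, and then we construct the example that shows optimality.

\begin{lemma}\label{compare}
In the setting of Theorem~\ref{main}, let $R=M=1$ and suppose that
$|\Omega\Delta B|=|B|\,\mathcal A(\Omega)$. Then
\[
\delta(\Omega,B)\le C(N,p,\Lambda,K)\,\eta,\qquad\text{where }\eta:=\mathcal A(\Omega)+D(\Omega).
\]
\end{lemma}

\begin{proof}
We need to show that $S:=\{2d_\Omega<d\}$ has measure at most $C\eta$. The vector field
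$x/\max\{1,|x|\}$ has length $1-d$ and divergence at least $N\chi_B$. By the divergence theorem,
\begin{equation}\label{intd}
\int_{\partial\Omega}d(x)\,d\HH\le P(\Omega)-N|\Omega\cap B|
=P(\Omega)-P(B)+N|B\setminus\Omega|\le C\eta .
\end{equation}

\emph{Case~\ref{ha}.}
Let $x\in S\cap\Omega$, and let $y\in\partial\Omega$ be a nearest point. Then $x=y-t\nu(y)$ with
$t=d_\Omega(x)$, and the principal curvatures at $y$ satisfy $t\kappa_i\le1$. From
$2t<d(x)\le d(y)+t$ we get $t<d(y)\le1$. At such points, the Jacobian of $(y,t)\mapsto y-t\nu(y)$ is
\[
\prod_{i=1}^{N-1}(1-t\kappa_i)\le(1-tH)^{N-1}\le(1+K)^{N-1}.
\]
By the area formula and~\eqref{intd}, $|S\cap\Omega|\le C\eta$. Since
$S\setminus\Omega=B\setminus\Omega$, the claim follows.

\emph{Case~\ref{hb}.}
We first bound $L:=\max_{\overline\Omega}|\nabla u|$. Suppose that $L>2K$, and choose a unit vector $e$
with $\max\partial_eu=L$. In the open set $\Omega\cap\{\nabla u\ne0\}$, difference quotients give
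$u\in W^{2,2}_{\rm loc}$ and $-\dive(\Phi'(\nabla u)\nabla\partial_eu)=\partial_e(f(u))$. For $s\ge L/2$,
the function $(\partial_eu-s)_+$ has compact support in this set. Testing with it and using the
Cauchy-Schwarz inequality, we get
\[
\int_{\{\partial_eu>s\}}|\nabla\partial_eu|\le C\Lambda L^{2-p}\,|\{\partial_eu>s\}| .
\]
By~\eqref{stamp}, $L/2\le CL^{2-p}$. In all cases, then, $u$ is $L_0$-Lipschitz in $\R^N$ for some
$L_0=L_0(N,p,\Lambda,K)\ge1$.

Let $r_0:=1/(2L_0)$. Then $u\ge1/2$ on some ball $B_{r_0}(y_0)\subset\Omega$. We may assume that
$|\Omega\setminus B|<|B_{r_0/2}|$, since otherwise $|S|\le|B|\le C\eta$. So there is a point
$y_1\in B\cap B_{r_0/2}(y_0)$. With $y_2:=(1-r_0/4)y_1$, we have $B_{r_0/4}(y_2)\subset B\cap B_{r_0}(y_0)$.
Let $\Psi$ be the continuous function that equals $1/2$ on $B_{r_0/8}(y_2)$, vanishes outside $B$, and
is $p$-harmonic in between. By boundary regularity, the Harnack inequality and the Hopf lemma,
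$|\nabla\Psi|\le C$ and $\Psi\ge c_0d$, with $C$ and $c_0\in(0,1)$ depending only on $N,p,r_0$.

The function $Y:=(\Psi-u)_+$ is Lipschitz, vanishes on $B_{r_0/8}(y_2)$, and satisfies $Y\le Cd$. We
test the equation for $\Psi$ with $Y$, and we apply the divergence theorem to $Y\Phi(\nabla u)$ in
$\Omega$. Using $f\ge0$ and~\eqref{intd},
\[
\int_{\R^N}\langle\Phi(\nabla\Psi)-\Phi(\nabla u),\nabla Y\rangle
\le\int_{\partial\Omega}|\nabla u|^{p-1}Y\,d\HH\le C\eta .
\]
The first integrand is nonnegative. Since $\nabla\Psi$ and $\nabla u$ are bounded, it is at least a
positive constant on $T:=\{|\nabla Y|>c_0/4\}$. Hence $|T|\le C\eta$.

Let $\gamma:=c_0/(2L_0)$ and $S':=\{d_\Omega<\gamma d\}$. On $S'$ we have $Y>c_0d/2$. So, for a.e.\
$\theta\in\partial B$, if $r\theta\in S'$ then
\[
\frac{c_0}2(1-r)<\int_r^1|\nabla Y(s\theta)|\,ds
\le\frac{c_0}4(1-r)+C\,\big|\{s\in(r,1):s\theta\in T\}\big| .
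\]
Treating the cases $r\ge1/2$ and $r<1/2$ separately, we deduce that
$1-r\le C\int_0^1\chi_T(s\theta)s^{N-1}ds$. Integrating in $\theta$, we get $|S'|\le C|T|\le C\eta$.

Finally, let $x\in S$, and take $y\notin\Omega$ with $|x-y|<d(x)/2$. Then
$B_{\gamma d(x)/4}(y)\subset S'\cap B_{d(x)}(x)$. So the maximal function of $\chi_{S'}$ is at least
$(\gamma/4)^N$ on $S$. The Hardy-Littlewood inequality gives $|S|\le C|S'|\le C\eta$.
\end{proof}

\begin{lemma}\label{Aeps}
For every bounded Lipschitz domain, $|\Omega|\,\mathcal A(\Omega)\le C(N)(1+|\Omega|)\,\eps$.
\end{lemma}

\begin{proof}
The integral in~\eqref{eps} scales like a volume. It is therefore enough to take $|\Omega|=|B|$ and to
bound $\mathcal A(\Omega)$ by a multiple of the sum of $D(\Omega)$ and that integral, for an arbitrary
$x_0$. After a translation, $x_0=0$. The quantity
$\eta:=\int_{\partial\Omega}|1-\langle x,\nu\rangle|\,d\HH$ exceeds that integral by at most
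$P(\Omega)-P(B)$. So it suffices to prove that $\mathcal A(\Omega)\le C\eta$.

Let $E_r:=\Omega\cap B_r$ and $s(r):=|E_r|/|B|$. For a.e.\ $r>1$, the isoperimetric inequality and the
divergence theorem give
\[
N|B|\big(s(r)^{1-1/N}-s(r)\big)\le P(E_r)-N|E_r|
=\int_{\partial^*E_r}\big(1-\langle x,\nu\rangle\big)\,d\HH\le\eta,
\]
because the integrand is negative on $\partial B_r$. By continuity, the left-hand side is at most $\eta$
for all $r\ge1$. If $\eta$ is below a dimensional constant, $s$ never takes the value $1/2$ on
$[1,\infty)$. Since $s(r)=1$ for large $r$, we get $s(1)>1/2$, and then
$\mathcal A(\Omega)\le2(1-s(1))\le C\eta$. For larger $\eta$ we use $\mathcal A(\Omega)\le2$.
\end{proof}

\begin{lemma}\label{sharp}
Let $\Omega_s:=\{(1+s)^{-2}x_1^2+(1+s)^2x_2^2+x_3^2+\dots+x_N^2<1\}$, and let $u_s$ solve~\eqref{P} in
$\Omega_s$ with $f\equiv1$. For small $s>0$,
\[
\mathcal A(\Omega_s)+\eps(\Omega_s)\le Cs,\qquad D(\Omega_s)\le Cs^2,\qquad
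\operatorname{as}(u_s)\ge cs,
\]
where $C,c>0$ depend only on $N$ and $p$.
\end{lemma}

\begin{proof}
The sets $\Omega_s$ depend smoothly on $s\in(-1,1)$ and have volume $|B|$. Their perimeter is minimal at
$s=0$. This gives the upper bounds.

Write $u=u_s$, and let $\tilde u$ and $\tilde\Omega$ be obtained from $u$ and $\Omega_s$ by exchanging
$x_1$ and $x_2$. By uniqueness, $u$ is even in each variable. Let $W:=\{x_1>|x_2|\}$. Then $u=\tilde u$
on $\partial W$, and $\tilde\Omega\cap W\subset\Omega_s$. By the comparison principle, $u\ge\tilde u$ in
$\tilde\Omega\cap W$.

The functions $u_s$ are bounded in $C^{1,\alpha}(\overline{\Omega_s})$ and converge to the radial
solution $u_0$, whose gradient at $e_1$ is a negative multiple of $e_1$. Let
$y_s:=e_1/(1+s)\in\partial\tilde\Omega$. For a small fixed $r$ and all small $s$, both $\nabla u$ and
$\nabla\tilde u$ are close to $\nabla u_0(e_1)$ in the parts of their domains inside $B_{4r}(y_s)$.
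Hence $u-\tilde u$ is a nonnegative solution of a uniformly elliptic equation
$\dive(\mathbf A\nabla(u-\tilde u))=0$ in $\tilde\Omega\cap B_{4r}(y_s)$. Also $u-\tilde u=u\ge cs$ on
$\partial\tilde\Omega\cap B_{4r}(y_s)$. Since $\tilde\Omega$ is convex, the weak Harnack inequality at
the boundary~\cite[Theorem~8.26]{GT} gives $u-\tilde u\ge cs$ in $\tilde\Omega\cap B_r(y_s)$. Thus
$\|u-\tilde u\|_{L^1}\ge cs$.

Let $x_0$ realize $\operatorname{as}(u)$. Since $u$ is even, $-x_0$ realizes it too. The measure
$|B_t(x)\Delta B_t|$ is nondecreasing in $|x|$, so
\[
\|u^*(\cdot+x_0)-u^*\|_{L^1}\le\|u^*(\cdot+x_0)-u^*(\cdot-x_0)\|_{L^1}\le2\operatorname{as}(u).
\]
Therefore $cs\le\|u-\tilde u\|_{L^1}\le2\|u-u^*\|_{L^1}\le6\operatorname{as}(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Estimate~\eqref{main1} and the hypotheses are invariant under translations and under rescalings of $x$
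and $u$. So we may assume the normalization of Lemma~\ref{compare}, and~\eqref{main1} follows from that
lemma and Theorem~\ref{general}.

The first estimate in~\eqref{main2} follows from~\eqref{main1} and Lemma~\ref{Aeps}. The second follows
from~\eqref{main1} and~\eqref{FMP} if $D(\Omega)\le1$, and from $\operatorname{as}(u)\le2M|\Omega|$
otherwise.

The examples of Lemma~\ref{sharp} satisfy both~\ref{ha} and~\ref{hb}, with $\Lambda$ and $K$ independent
of $s$. Letting $s\to0$ shows that no exponent can be increased.
\end{proof}

\end{document}
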